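# Symmetric rank circuits capture rank logic without transparency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawar and Wilsenach proved that fixed-point logic with rank (FPR) defines exactly the queries computed by P-uniform families of *transparent* symmetric rank circuits. They asked whether transparency can be dispensed with. We prove that it can. It even suffices that the symmetries of the circuits form a subgroup of polynomial index in the symmetric group, and the primes in the rank gates may be exponentially large. We also construct a polynomial-time extension of the rank basis over which transparent symmetric circuits are strictly weaker than symmetric circuits.

## 1. Introduction

### Previous results

Anderson and Dawar [1] showed that fixed-point logic with counting (FPC) has the same expressive power as P-uniform symmetric majority circuits. Dawar and Wilsenach [9] proved the corresponding theorem for FPR, in the version of Grädel and Pakusa [11]:

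> A query is definable in FPR if and only if it is defined by a P-uniform family of transparent symmetric rank circuits.

Wilsenach [18] extended this correspondence to logics with generalised operators.

A circuit is *transparent* if, at every gate whose function is not fully symmetric, distinct input positions are fed by gates that are not hereditary copies of one another. In particular, the same gate cannot feed two positions of a matrix. Dawar and Wilsenach ask of this condition: "Could it be dispensed with? Or are P-uniform families of transparent symmetric rank-circuits strictly weaker than families without the restriction of transparency?" To my knowledge this question has remained open, and their theorem is the strongest circuit characterisation of FPR known.

There are two obstacles. The first, noted in [9], is that recognising the symmetries of a non-transparent gate is an instance of graph isomorphism. The second would remain even with an isomorphism oracle. Each symmetry of a gate can be realised by permuting its rows and columns, but it may be impossible to choose these permutations so that they form a group action. Indeed, non-split extensions with an alternating quotient have faithful permutation representations of quadratic degree [13]. So one cannot in general rebuild the matrix from tuples of input elements, as the proof in [9] does.

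### New results

For a circuit $C$ on $n$-element structures, let $G(C)\le S_n$ be the group of permutations that extend to automorphisms of $C$. The circuit is *symmetric* if $G(C)=S_n$.

**Theorem 1.** *For a query on finite relational structures, the following are equivalent.*

1. *It is definable in FPR.*
2. *It is defined by a P-uniform family of transparent symmetric rank circuits in the sense of [9].*
3. *It is defined by a P-uniform family of symmetric rank circuits.*
4. *It is defined by a P-uniform family $(C_n)$ of rank circuits with $[S_n:G(C_n)]\le n^{O(1)}$.*

*In (3) and (4), the primes may vary from gate to gate and may be written in binary.*

The equivalence of (1) and (2) is the theorem of [9], and (2)⇒(3)⇒(4) is immediate. We prove (4)⇒(1).

FPR does not capture polynomial time, by Lichter's theorem [15] (see also [7]). Hence some polynomial-time property has no P-uniform symmetric rank circuits, transparent or not.

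Our second result shows that no argument valid for all bases can remove transparency.

**Theorem 2.** *There is a basis $\mathbb B$, obtained from the rank basis by adding one polynomial-time computable family of isomorphism-invariant gates, with the following property. Some Boolean query is defined by a P-uniform family of symmetric $\mathbb B$-circuits, but by no P-uniform family of transparent symmetric $\mathbb B$-circuits.*

### Method

We compare gates up to invertible linear transformations instead of row and column permutations. This equivalence is decidable in polynomial time. The same relaxation underlies the invertible-map game of Dawar and Holm [8].

The main step is Theorem 4. It implies that the symmetries $\sigma$ of a gate can be realised by invertible matrices whose entries are functions of $\sigma$ of bounded degree. These matrices need not form a representation. They nevertheless let us recover the rank at the gate from linear systems that are definable without an order.

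## 2. Definitions and quoted results

### Circuits

A *pencil* over a field $F$ is a formal sum $M=\sum_h x_hM_h$, with variables $x_h$ and matrices $M_h\in F^{I\times J}$. Pencils $M,M'$ are *equivalent* if there are invertible $P,Q$ with $PM_h=M'_hQ$ for all $h$. We write $[M]$ for the equivalence class.

A *rank circuit* of order $n$ is a directed acyclic graph with the following data.

- Each input gate is labelled by $0$, $1$, or an atom $R(u)$, where $u$ is a tuple over $[n]$.
- Each internal gate $g$ has a prime $p_g$, a finite set $T_g$ of integers, and a pencil $M_g=\sum_hx_hM_{g,h}$ over $\mathbb F_{p_g}$, where $h$ ranges over its children. It outputs $1$ if substituting the children's values gives a matrix whose rank lies in $T_g$.
- There are designated output gates $o(u)$ for $u\in[n]^q$.

A permutation $\pi$ of the gates is an *automorphism extending* $\sigma\in S_n$ if:

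- it preserves the wires, the constant labels, and the data $p_g,T_g$;
- it sends gates labelled $R(u)$ to gates labelled $R(\sigma u)$, and sends $o(u)$ to $o(\sigma u)$;
- for each internal $g$ there are permutation matrices $P,Q$ with $PM_{g,h}=M_{\pi g,\pi h}Q$ for all children $h$.

This model contains that of [9], with all automorphisms preserved. A rank gate there has a labelling $L(g)$ of triples by gates, and we put $M_{g,h}(i,j)=|\{l:L(g)(i,j,l)=h\}|\bmod p$. A fully symmetric gate becomes a diagonal pencil over $\mathbb F_2$.

Given a structure with universe $A$ and a bijection $\gamma:[n]\to A$, the input $R(u)$ receives the truth value of $R(\gamma u)$. A family *defines* a query if, for every structure and every $\gamma$, the gate $o(u)$ outputs $1$ exactly when $\gamma u$ belongs to the query. It is *P-uniform* if the full description of $C_n$ is computable in time $n^{O(1)}$.

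If $S_n$ acts on a set containing $x$, then $S\subseteq[n]$ *supports* $x$ if $\operatorname{Sym}([n]\setminus S)$ fixes $x$.

An $F$-valued function on a set of bijections $\gamma$ has *degree at most $d$* if it is a sum of functions, each depending only on the values of $\gamma$ at $d$ fixed points. Equivalently, it is a linear combination of *monomials* $[\gamma u=a]$, where $u,a$ are $d$-tuples and the bracket denotes the truth value. Degrees add under multiplication.

### Quoted results

**Fact A** [10, Theorem 5.2B]. Fix $k$ and let $Y$ be sufficiently large. Every subgroup of $\operatorname{Sym}(Y)$ of index less than $\binom{|Y|}{k+1}$ contains $\operatorname{Alt}(Y\setminus X)$ for some $X$ with $|X|\le k$.

**Fact B** (Babai's Unaffected Stabilizer Theorem [2]). Let $G$ be a permutation group whose orbits have size at most $N$. Let $\varphi:G\to\operatorname{Alt}(m)$ be an epimorphism, where $m>\max\{8,2+\log_2N\}$. Call a point $\omega$ *unaffected* if $\varphi(G_\omega)=\operatorname{Alt}(m)$. Then the pointwise stabiliser of all unaffected points maps onto $\operatorname{Alt}(m)$.

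**Fact C** (Schur–Weyl duality for partition algebras; Bowman, Doty and Martin [3]). For an equality type $e$ of $2r$-tuples, let $O_e$ be the $[n]^r\times[n]^r$ matrix with $O_e(u,v)=[(u,v)\text{ has type }e]$. Over any field, the matrices commuting with all $O_e$ are exactly the linear combinations of the permutation matrices of $S_n$ acting on $[n]^r$.

**Fact D.** Simultaneous similarity of two lists of matrices over $\mathbb F_p$ is decidable in deterministic polynomial time, with $p$ in binary [4, 5]. Given generators of a matrix algebra over $\mathbb F_p$, a composition series of its natural module is computable deterministically in time polynomial in the input length and $p$ [17].

Pencil equivalence reduces to simultaneous similarity. On $F^I\oplus F^J$, use the projection onto $F^I$ together with the matrices $\left(\begin{smallmatrix}0&M_h\\0&0\end{smallmatrix}\right)$.

We also use standard facts about the logics [9, 11, 16]. FPR contains FPC. By the Immerman–Vardi theorem, FPC can perform any polynomial-time computation on relations over a polynomially bounded part of the number sort. It also defines the stable colouring of colour refinement, with a linear order on the colour classes. The rank operator of FPR applies to definable matrices indexed by tuples of elements and bounded numbers, with the prime given by a number term.

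## 3. A retraction lemma

A *$k$-system* on a finite set $Z$ consists of a finite set $\Delta$, a subset $\operatorname{supp}\delta\subseteq Z$ of size at most $k$ for each $\delta\in\Delta$, and a map $[ab]:\Delta\to\Delta$ for each pair of distinct $a,b\in Z$. We require
$$
\operatorname{supp}([ab]\delta)=(a\,b)\operatorname{supp}\delta,
\qquad
[ab]\delta=\delta\quad\text{if }a,b\notin\operatorname{supp}\delta .
$$
No relations between the maps are assumed. We extend them linearly to the space $F\Delta$ with basis $\Delta$. We say that $\delta$ *avoids* or *contains* elements of $Z$ if its support does.

Put $b_0=0$ and $b_k=k(b_{k-1}+1)$. The next lemma was suggested by the shift-and-derivative arguments for FI-modules, as in [6].

**Lemma 3.** *In a $k$-system, let $B,\{t\},U$ be disjoint subsets of $Z$ with $|B|=b_k$ and $|U|=k$. There is a noncommutative polynomial $y$ in the operators $[ab]$, with $a,b\in B\cup\{t\}\cup U$, such that:*

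1. *$y$ fixes every $\delta$ avoiding $U\cup\{t\}$;*
2. *$y$ maps every $\delta$ avoiding $U$ into the span of the elements avoiding $U\cup\{t\}$.*

*Proof.* For $k=0$ take $y=1$. For $k>0$, write $U=U'\sqcup\{u\}$. Partition $B$ into blocks $B_1,\dots,B_k$ of size $b_{k-1}+1$, and choose $s_i\in B_i$.

The elements of $\Delta$ containing exactly one of $t,u$ form a $(k-1)$-system on $Z\setminus\{t,u\}$, once $t$ and $u$ are deleted from their supports. Apply the induction hypothesis to this system and the sets $B_i\setminus\{s_i\},\{s_i\},U'$. This gives a polynomial $z_i$. It involves only points of $B_i\cup U'$, so it does not alter supports outside that set. Put
$$
y_i=1-[u\,s_i]\,z_i\,(1-[t\,u]),\qquad y=y_k\cdots y_1 .
$$

Let $N$ be the span of the elements avoiding $U\cup\{t\}$. Let $L$ be the span of those avoiding $U$ and containing $t$. Since $1-[t\,u]$ kills $N$, each $y_i$ fixes $N$ pointwise. This proves (1).

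Let $v\in L$. Then $z_iv$ is a combination of elements containing $t$ and avoiding $U\cup\{s_i\}$. Hence
$$[u\,s_i]z_iv=z_iv\in L.$$
Also, $z_i[t\,u]v$ is a combination of elements containing $u$ and avoiding $U'\cup\{t,s_i\}$. Hence $[u\,s_i]z_i[t\,u]v\in N$. It follows that $y_iv\equiv(1-z_i)v\pmod N$, and therefore
$$
yv\equiv(1-z_k)\cdots(1-z_1)v\pmod N .
$$

Suppose $v$ is a basis element of $L$. Its support has at most $k-1$ points besides $t$, so it avoids some $B_i$. The operators $1-z_j$ with $j<i$ preserve the span of the basis elements of $L$ that avoid $B_i$. The operator $1-z_i$ kills this span. Thus $yv\in N$, which proves (2). ∎

## 4. Local linear lifts of permutations

Fix $k\ge1$. Let $Y$ be sufficiently large in terms of $k$, and let $\Omega$ be a set with $2|\Omega|<\binom{|Y|}{k+1}$. Let
$$\Gamma\le\operatorname{Alt}(Y)\times\operatorname{Sym}(\Omega)$$
be a group whose projection $\varphi:\Gamma\to\operatorname{Alt}(Y)$ is onto. Put $K=\ker\varphi$.

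For $\omega\in\Omega$, Fact A gives a set $S$ with $|S|\le k$ and $\varphi(\Gamma_\omega)\ge\operatorname{Alt}(Y\setminus S)$. Such sets are closed under intersection, since the alternating groups on two sets sharing at least three points generate the alternating group on the union. Let $\operatorname{supp}\omega$ be the least such set. Then $\operatorname{supp}(g\omega)=\varphi(g)\operatorname{supp}\omega$. Write
$$
\Omega(S)=\{\omega:\operatorname{supp}\omega\subseteq S\},\qquad
\Omega_T=\{\omega:\operatorname{supp}\omega=T\}.
$$

**Theorem 4.** *Let $F$ be a finite field and let $B\subseteq Y$ have size $b_k$. There are invertible linear maps $\Lambda_\sigma$ on $F\Omega$, for $\sigma\in\operatorname{Sym}(Y\setminus B)$, such that:*

- **(L1)** *For $|T|\le k$, the map $\Lambda_\sigma$ restricts to a bijection $F\Omega_T\to F\Omega_{\sigma T}$ that depends only on $\sigma|_T$.*
- **(L2)** *For $|S|\le3k$, the map $\Lambda_\sigma$ agrees on $F\Omega(S)$ with a linear combination of elements $g\in\Gamma$ satisfying $\varphi(g)|_S=\sigma|_S$.*

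*Proof.* **Step 1: lifts that fix many points.** Let $Z\subseteq Y$ with $|Z|\le|Y|/2$. Apply Fact B to $\varphi^{-1}(\operatorname{Alt}(Y\setminus Z))$, acting on $Y\sqcup\Omega$. Its orbits have size polynomial in $|Y|$, and all points of $\Omega(Z)$ are unaffected. So every element of $\operatorname{Alt}(Y\setminus Z)$ has a lift to $\Gamma$ that fixes $\Omega(Z)$ pointwise. Multiplying by the inverse of such a lift gives:

$(*)$ If $\varphi(g)$ fixes $Z$ pointwise, then $g$ agrees on $\Omega(Z)$ with an element of $K$.

**Step 2: amalgamation.** For $S\subseteq Y\setminus B$, let $\mathcal A_S$ be the image of the group algebra $FK$ in $\operatorname{End}(F\Omega(B\cup S))$. For $S'\subseteq S$, restriction is an algebra homomorphism $\mathcal A_S\to\mathcal A_{S'}$. Call a family $(e_t)_{t\in S}$, with $e_t\in\mathcal A_{S\setminus\{t\}}$, *compatible* if $e_t$ and $e_{t'}$ always have the same restriction in $\mathcal A_{S\setminus\{t,t'\}}$.

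*Claim. For $1\le|S|\le3k$, every compatible family is the family of restrictions of some $e\in\mathcal A_S$. If all $e_t$ are invertible, then $e$ can be chosen invertible.*

The argument imitates higher amalgamation over a model in stability theory (cf. [14]), with $B$ in the role of the model.

For $\omega,\omega'$ with the same support, define $\theta_{\omega,\omega'}:K\to F$ by $\theta_{\omega,\omega'}(\kappa)=[\kappa\omega=\omega']$. Let $W_S$ be the span of these functions for $\omega,\omega'\in\Omega(B\cup S)$. This is the space of matrix coefficients of $K$ on $F\Omega(B\cup S)$. Hence $\mathcal A_S$ is the dual space of $W_S$, and restriction of operators corresponds to restriction of functionals.

Choose $U\subseteq Y$ of size $k$, disjoint from $B\cup S$. Put $Z=B\cup S\cup U$, and choose distinct $w,w'\in Y\setminus Z$. For distinct $a,b\in Z$, Step 1 gives a lift $[ab]$ of $(a\,b)(w\,w')$ that fixes $\Omega(Z\setminus\{a,b\})$ pointwise. Acting diagonally, these lifts make
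$$
\Delta=\{(\omega,\omega'):\operatorname{supp}\omega=\operatorname{supp}\omega'\subseteq Z\}
$$
a $k$-system on $Z$.

We have $\theta_{g\omega,g\omega'}(\kappa)=\theta_{\omega,\omega'}(g^{-1}\kappa g)$. So the operators $[ab]$, and all polynomials in them, descend from $F\Delta$ to the span of the corresponding functions $\theta_{\omega,\omega'}$. For each $t\in S$, Lemma 3 therefore gives a linear map
$$y_t:W_S\to W_{S\setminus\{t\}}$$
that is the identity on $W_{S\setminus\{t\}}$. Its polynomial involves only $B\cup\{t\}\cup U$. Hence it maps $W_{S\setminus\{t'\}}$ into $W_{S\setminus\{t,t'\}}$ for $t'\neq t$.

Regard the $e_t$ as functionals. Start with the functional $e=0$ on $W_S$. For each $t\in S$ in turn, replace $e$ by
$$e+(e_t-e)\circ y_t.$$
The new functional agrees with $e_t$ on $W_{S\setminus\{t\}}$. Suppose the old one agreed with $e_{t'}$ on $W_{S\setminus\{t'\}}$. Then $e_t-e$ vanishes on $W_{S\setminus\{t,t'\}}$ by compatibility, so that agreement is preserved. The final $e$ extends the whole family.

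Thus $\mathcal A_S$ maps onto the algebra of compatible families. A surjective homomorphism of finite rings is surjective on units: modulo the radicals, it is a projection onto a direct factor. A compatible family of invertible operators is a unit of this algebra. This proves the claim.

**Step 3: construction.** Let $\iota:S\to Y\setminus B$ be an injection, where $S\subseteq Y\setminus B$ and $|S|\le3k$. Say that $g\in\Gamma$ *covers* $\iota$ if $\varphi(g)$ fixes $B$ pointwise and extends $\iota$. We construct linear bijections
$$q_\iota:F\Omega(B\cup S)\to F\Omega(B\cup\iota S)$$
with two properties. Each $q_\iota$ is the restriction of a linear combination of elements covering $\iota$, and $q_\iota$ extends $q_{\iota|S'}$ for every $S'\subseteq S$.

For $S=\varnothing$ take the identity. For larger $S$, choose $g$ covering $\iota$. By induction and $(*)$, the maps
$$e_t=g^{-1}q_{\iota|S\setminus\{t\}}$$
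belong to $\mathcal A_{S\setminus\{t\}}$. They are invertible and compatible. Extend them to an invertible $e\in\mathcal A_S$, and put $q_\iota=ge$.

Finally, define $\Lambda_\sigma$ on $F\Omega_T$ to be the restriction of $q_{\sigma|T\setminus B}$. It maps $F\Omega_T$ injectively into $F\Omega_{\sigma T}$, which has the same dimension. This gives (L1) and invertibility. On $F\Omega(S)$ it agrees with $q_{\sigma|S\setminus B}$, which gives (L2). ∎

## 5. Intertwiners and gate types

### Intertwiners of bounded degree

Let $S_n$ act on a set $H$, and let $M=\sum_{h\in H}x_hM_h$ be an $I\times J$ pencil over a finite field. Put $\sigma M=\sum_hx_{\sigma h}M_h$. A *$\sigma$-intertwiner* is a pair of square matrices $(P,Q)$ with
$$PM_h=M_{\sigma h}Q\qquad\text{for all }h.$$
The product of a $\sigma$-intertwiner and a $\tau$-intertwiner is a $\sigma\tau$-intertwiner. An invertible $\sigma$-intertwiner exists exactly when $[\sigma M]=[M]$, and its inverse is a $\sigma^{-1}$-intertwiner.

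Let $G(M)$ be the group of those $\sigma$ that have an intertwiner consisting of permutation matrices.

**Proposition 5.** *Fix $k\ge1$, put $d=3k+b_k$, and let $n$ be sufficiently large. Suppose that every $h\in H$ has a support of size at most $k$, that $|I|+|J|\le n^k$, and that $[S_n:G(M)]\le n^k$. Then:*

1. *$[M]$ has a support of size at most $k$.*
2. *For every such support $S$, there are invertible $\sigma$-intertwiners $(P_\sigma,Q_\sigma)$, for $\sigma\in\operatorname{Sym}([n]\setminus S)$, such that all entries of $P_\sigma^{\pm1}$ and $Q_\sigma^{\pm1}$ have degree at most $d$ in $\sigma$.*

*Proof.* By Fact A, $G(M)\ge\operatorname{Alt}(Y)$, where $Y=[n]\setminus X$ and $|X|\le k$. Let $\Gamma$ consist of the triples $(\sigma,P,Q)$ with $\sigma\in\operatorname{Alt}(Y)$ and $(P,Q)$ a $\sigma$-intertwiner of permutation matrices. It acts on $\Omega=I\sqcup J$.

Choose $B$ and apply Theorem 4. By (L2), each $\Lambda_\sigma$ preserves $F^I$ and $F^J$. We show that its two blocks form a $\sigma$-intertwiner.

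Fix $h\in H$, $i\in I$ and $j\in J$. Let $S_h$ be a support of $h$ of size at most $k$. Apply (L2) to
$$Z=\sigma^{-1}(\operatorname{supp}i)\cup\operatorname{supp}j\cup(S_h\cap Y),$$
obtaining a combination $\sum_g\alpha_gg$. It has the same column $j$ as $\Lambda_\sigma$. It also has the same row $i$: in both matrices, that row is nonzero only in columns with support $\sigma^{-1}(\operatorname{supp}i)$, and these columns lie in $\Omega(Z)$. Moreover, $\varphi(g)h=\sigma h$ for each $g$ in the sum. Hence
$$
(\Lambda_\sigma M_h-M_{\sigma h}\Lambda_\sigma)(i,j)
=\sum_g\alpha_g\,(gM_h-M_{\varphi(g)h}\,g)(i,j)=0 .
$$

So $[M]$ is fixed by $\operatorname{Sym}(Y\setminus B)$ as well as by $\operatorname{Alt}(Y)$. These groups generate $\operatorname{Sym}(Y)$, which proves (1).

By (L1), the entries $\Lambda_\sigma(\omega',\omega)$ and $\Lambda_\sigma^{-1}(\omega,\omega')$ depend only on $\sigma|_{\operatorname{supp}\omega}$. They therefore have degree at most $k$.

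Given $S$, put $B'=S\cup X\cup B$. For each restriction $\iota$ to $B'$ of an element of $\operatorname{Sym}([n]\setminus S)$, fix one such element $\tau_\iota$ and one invertible $\tau_\iota$-intertwiner $R_\iota$. For $\sigma$ with $\sigma|_{B'}=\iota$, use the intertwiner $R_\iota\Lambda_{\tau_\iota^{-1}\sigma}$. Distinguishing the cases for $\iota$ adds at most $|B'|\le2k+b_k$ to the degree, both for this intertwiner and for its inverse. This proves (2). ∎

### Preprocessing the circuit

Let $(C_n)$ satisfy condition (4) of Theorem 1. Choose $k\ge1$, at least as large as every arity in the vocabulary, such that for large $n$:

- every pencil has $|I|+|J|\le n^k$;
- the number of gates times $[S_n:G(C_n)]$ is at most $n^k$.

Define *types* recursively. The types of level $0$ are $0$, $1$ and the atoms $R(u)$. A type of level $\ell>0$ is a tuple $(\ell,p,T,[M])$, where the variables of $M$ are indexed by types of lower level. The group $S_n$ acts on types by $\sigma R(u)=R(\sigma u)$ and $\sigma[M]=[\sigma M]$.

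The type of an input gate is its label. The type of an internal gate $g$ of depth $\ell$ is $(\ell,p_g,T_g,[M^g])$, where
$$M^g=\sum_hx_{\operatorname{type}(h)}M_{g,h}.$$

Equivalent pencils have equal ranks under every substitution. So each type $t$ has a well-defined value $\operatorname{val}(t,\gamma)\in\{0,1\}$, and every gate has the same value as its type. By induction on levels,
$$\operatorname{val}(\sigma t,\gamma)=\operatorname{val}(t,\gamma\sigma).\tag{1}$$

Let $\mathcal T_n$ be the union of the $S_n$-orbits of the types of the gates of $C_n$.

**Lemma 6.** *For large $n$, one can compute in time $n^{O(1)}$ a repetition-free list of $\mathcal T_n$, the type of each gate, and a support of size exactly $k$ for each listed type. For each type of positive level, one can also compute a representative pencil satisfying the hypotheses of Proposition 5.*

*Proof.* If $\pi$ extends $\sigma$, then $\operatorname{type}(\pi g)=\sigma\operatorname{type}(g)$, by induction on depth. If also $\pi g=g$, the permutation matrices at $g$ form a $\sigma$-intertwiner of $M^g$. Apply the orbit–stabiliser theorem to the group of all pairs $(\sigma,\pi)$, acting on the gates. It gives
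$$[S_n:G(M^g)]\le n^k.$$
The same bound holds for every translate $\sigma M^g$. Thus each orbit in $\mathcal T_n$ has size at most $n^k$.

Build the list level by level, recording the action of all transpositions. At each positive level, start with the pencils $M^g$ and close under transpositions, detecting repetitions by Fact D. This takes polynomial time, and every stored pencil has the form $\sigma M^g$.

By induction on levels and Proposition 5(1), each listed type has a support of size at most $k$, and hence one of size exactly $k$. To find one, try every $k$-set and test the transpositions outside it. ∎

## 6. Evaluating the types in FPR

All the data of Lemma 6 are definable on the number sort. List the chosen support of $t$ as a tuple $s_t\in[n]^k$. By (1), $\operatorname{val}(t,\gamma)$ depends only on $\gamma s_t$. Let $\mathrm{Val}(t,\eta)$ mean that $\eta\in A^k$ has distinct entries and that $\operatorname{val}(t,\gamma)=1$ whenever $\gamma s_t=\eta$.

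We define $\mathrm{Val}$ by induction on levels. Level $0$ is immediate, since $s_{R(u)}$ contains all entries of $u$.

Fix a type $t$ of positive level, with prime $p$, stored pencil $M$ and support $S$. Fix a tuple $\eta\in A^k$ with distinct entries. Put
$$
F=\mathbb F_p,\qquad G=\operatorname{Sym}([n]\setminus S),\qquad
\mathcal B=\{\gamma:\gamma s_t=\eta\},\qquad
M(\gamma)=\sum_h\operatorname{val}(h,\gamma)M_h .
$$
Choose $\gamma_0\in\mathcal B$, so that $\mathcal B=\gamma_0G$. We must define $\operatorname{rank}M(\gamma_0)$ from $t$, $\eta$ and the lower levels of $\mathrm{Val}$.

By (1), every $\sigma$-intertwiner satisfies
$$PM(\gamma\sigma)=M(\gamma)Q.\tag{2}$$
Let $(P_\sigma,Q_\sigma)_{\sigma\in G}$ be given by Proposition 5. A function of $\sigma$ of degree at most $d$ also has degree at most $d$ in $\gamma=\gamma_0\sigma$. The bijection $\gamma_0$ and these intertwiners occur only in the correctness proof. The formula does not construct them.

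### 6.1 Identities over all bijections

Consider polynomially many unknown functions $f_1,\dots,f_m$ of degree at most $2d$. Represent each by a coefficient vector indexed by $[n]^{2d}\times A^{2d}$.

A *constraint* says that a sum of terms
$$\alpha\,w(\gamma)\,f_j(\gamma\tau)\qquad\text{or}\qquad\alpha\,w(\gamma)$$
vanishes for every $\gamma\in\mathcal B$. Here $\alpha\in F$, $\tau\in G$, and $w$ is a product of at most two functions $\operatorname{val}(h,\cdot)$ of lower level.

**Lemma 7.** *For a list of constraints computable in polynomial time from $1^n$ and $t$, there is a linear system over $F$ whose solutions project exactly onto the coefficient vectors satisfying the constraints. It is FPC-definable from $t$, $\eta$ and the lower levels of $\mathrm{Val}$, with entries written in binary. It is homogeneous if no term of the second kind occurs.*

*Proof.* Multiply each constraint by $[\gamma s_t=\eta]$, so that it must hold for all bijections. Substitute
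$$
\operatorname{val}(h,\gamma)=\sum_{a:\,\mathrm{Val}(h,a)}[\gamma s_h=a],
\qquad [(\gamma\tau)u=a]=[\gamma(\tau u)=a].
$$
Multiply monomials by concatenating their tuples, and pad them to length $r=2d+3k$ by repeating a coordinate. The constraint becomes
$$\sum_{u\in[n]^r,\ a\in A^r}c(u,a)\,[\gamma u=a]=0\quad\text{for all }\gamma,\tag{3}$$
where each $c(u,a)$ is an affine function of the unknown coefficients.

Each coefficient of this affine function is a sum of the listed scalars $\alpha$, each multiplied by the size of a definable set of tuples. FPC defines these sizes and then performs the arithmetic on the number sort.

Now consider the following equations for an array $Z\in F^{[n]^r\times A^r}$. There is one for each equality type $e$, each $v\in[n]^r$ and each $b\in A^r$:
$$
\sum_{u:\,(v,u)\text{ has type }e}Z(u,b)
-\sum_{a:\,(a,b)\text{ has type }e}Z(v,a)=0 .
$$
Their coefficient matrix $\Theta$ is defined by equality tests. By Fact C, after identifying $A$ with $[n]$ in any way, $\ker\Theta$ is the span of the arrays $Z_\gamma(u,a)=[\gamma u=a]$.

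Thus (3) says that $c$ is orthogonal to $\ker\Theta$. Equivalently, $c=\lambda\Theta$ for some row vector $\lambda$. Introduce a fresh vector of unknowns $\lambda$ for each constraint. ∎

For polynomially bounded $p$ and homogeneous constraints, FPR therefore defines the dimension of the space of satisfying coefficient vectors. It is the nullity of the system, minus the nullity after adding equations that set all coefficients of the $f_j$ to zero.

### 6.2 Large primes

For an integer $0\le\rho\le|J|$, ask for a $J\times I$ matrix $X(\gamma)$, with entries of degree at most $2d$, such that
$$
M(\gamma)X(\gamma)M(\gamma)=M(\gamma),\qquad
\operatorname{tr}(M(\gamma)X(\gamma))=\rho
\qquad(\gamma\in\mathcal B).\tag{4}
$$
The system supplied by Lemma 7 has at most $n^c$ equations and unknowns, for a constant $c\ge k$ that does not depend on $p$. Suppose $p>n^c$.

If (4) holds, then $M(\gamma_0)X(\gamma_0)$ is idempotent and has the same rank as $M(\gamma_0)$. Its trace is that rank modulo $p$. Since $p>|J|$, we get $\rho=\operatorname{rank}M(\gamma_0)$.

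Conversely, choose $X_0$ with $M(\gamma_0)X_0M(\gamma_0)=M(\gamma_0)$. By (2), the matrix
$$X(\gamma_0\sigma)=Q_\sigma^{-1}X_0P_\sigma$$
solves (4) with $\rho=\operatorname{rank}M(\gamma_0)$. So it suffices to decide solvability.

Write the system as $\Xi z=\beta$. We use the averaging argument of [12]. Apply colour refinement to the complete bipartite graph on equations and unknowns, colouring edges by the entries of $\Xi$ and equations by the entries of $\beta$. In each block of the stable partition, $\Xi$ has constant row sums and constant column sums.

All class sizes are less than $p$. So the operators $\Pi_1$ and $\Pi_2$ that average over the classes of equations and of unknowns exist over $F$. They satisfy $\Pi_1\Xi=\Xi\Pi_2$ and $\Pi_1\beta=\beta$. If $z$ is a solution, then so is $\Pi_2z$.

It therefore suffices to look for a solution that is constant on classes. This is a linear system indexed by the linearly ordered colour classes, and FPC decides its solvability.

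### 6.3 Small primes

Suppose now that $p\le n^c$. The trace gives the rank only modulo $p$, so we compute the dimension of the kernel in layers.

For $\sigma\in G$, let $E_\sigma\subseteq\operatorname{End}(F^J)$ be the space of second components of $\sigma$-intertwiners. Put $E=E_1$. This is an algebra, and
$$E_\sigma E_\tau\subseteq E_{\sigma\tau},\qquad E_\sigma=Q_\sigma E=EQ_\sigma.$$

Let $\Sigma$ consist of the identity and the transpositions in $G$. The algebra $\mathcal R=\sum_{\sigma\in G}E_\sigma$ is generated by the spaces $E_\tau$ with $\tau\in\Sigma$. Bases of these spaces are computable by Gaussian elimination. By Fact D, we can compute in polynomial time a composition series of $\mathcal R$-modules
$$0=V_0\subset V_1\subset\dots\subset V_\ell=F^J .$$

Fix $i$ and put $D=V_i/V_{i-1}$. Let $N_i$ be the image of $V_i\cap\ker M(\gamma_0)$ in $D$. By (2), it is an $E$-submodule. Summing over the layers gives
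$$\operatorname{rank}M(\gamma_0)=|J|-\sum_i\dim N_i.\tag{5}$$
All dimensions are over $F$.

**Lemma 8.** *Every $E$-submodule $N$ of $D$ satisfies*
$$\frac{\dim N}{\dim D}=\frac{\dim\operatorname{Hom}_E(D,N)}{\dim\operatorname{End}_E(D)}.$$

*Proof.* We use Clifford's argument. Let $D_0$ be a simple $E$-submodule of $D$. Since $Q_\sigma$ normalises $E$, each $Q_\sigma D_0$ is a simple $E$-submodule. Their sum is a nonzero $\mathcal R$-submodule, so it equals $D$. Hence $D$ is semisimple over $E$, and each of its simple submodules is isomorphic to some $Q_\sigma D_0$.

Conjugation by $Q_\sigma$ gives a linear bijection $\operatorname{Hom}_E(D,D_0)\to\operatorname{Hom}_E(D,Q_\sigma D_0)$. Thus $\dim(\cdot)$ and $\dim\operatorname{Hom}_E(D,\cdot)$ are each constant on the simple submodules. Both are additive on direct sums. Each side of the equation is therefore the length of $N$ divided by the length of $D$. ∎

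Consider an unknown linear map $\Phi(\gamma):D\to V_i$ with matrix entries of degree at most $2d$. Write $\bar\Phi(\gamma)$ for its composite with the projection $V_i\to D$. For all $\gamma\in\mathcal B$, impose
$$M(\gamma)\Phi(\gamma)=0,\tag{6}$$
$$\bar\Phi(\gamma)\,Q=Q\,\bar\Phi(\gamma\tau)\qquad(\tau\in\Sigma,\ Q\in E_\tau).\tag{7}$$
Let $\mathcal L$ be the space of coefficient vectors satisfying (6) and (7). Let $\mathcal L_0$ be the subspace for which also $\bar\Phi=0$ throughout $\mathcal B$.

In (7) it suffices to let $Q$ range over a basis of $E_\tau$. By §6.1, both $\dim\mathcal L$ and $\dim\mathcal L_0$ are FPR-definable.

**Lemma 9.** $\dim\mathcal L-\dim\mathcal L_0=\dim\operatorname{Hom}_E(D,N_i)$.

*Proof.* Send an element of $\mathcal L$ to $\bar\Phi(\gamma_0)$. This endomorphism commutes with $E$, by (7) with $\tau=1$. Its image lies in $N_i$, by (6). We obtain a linear map $\mathcal L\to\operatorname{Hom}_E(D,N_i)$.

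Each $E_\tau$ contains an invertible element, and $\Sigma$ generates $G$. So by (7), $\bar\Phi(\gamma_0)=0$ implies $\bar\Phi=0$ on $\mathcal B$. The kernel of our map is therefore $\mathcal L_0$.

For surjectivity, take $f\in\operatorname{Hom}_E(D,N_i)$. Choose any $F$-linear lift $\Phi_0:D\to V_i\cap\ker M(\gamma_0)$ of $f$, and put
$$\Phi(\gamma_0\sigma)=Q_\sigma^{-1}\Phi_0Q_\sigma .$$
Here $Q_\sigma$ acts on $D$, and $Q_\sigma^{-1}$ acts on $V_i$. The entries of $\Phi$ have degree at most $2d$. By (2),
$$M(\gamma_0\sigma)\Phi(\gamma_0\sigma)=P_\sigma^{-1}M(\gamma_0)\Phi_0Q_\sigma=0,$$
which is (6).

For $Q\in E_\tau$, the element $e=Q_\sigma QQ_{\sigma\tau}^{-1}$ lies in $E$, so it commutes with $f$. Hence
$$
\bar\Phi(\gamma_0\sigma)Q=Q_\sigma^{-1}feQ_{\sigma\tau}
=Q_\sigma^{-1}efQ_{\sigma\tau}=Q\,\bar\Phi(\gamma_0\sigma\tau),
$$
which is (7). Finally $Q_1\in E$, so $\bar\Phi(\gamma_0)=Q_1^{-1}fQ_1=f$. ∎

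The numbers $\dim D$ and $\dim\operatorname{End}_E(D)$ are computable in polynomial time from $1^n$, $t$ and $i$. Lemmas 8 and 9 give
$$\dim N_i=\frac{\dim D\,(\dim\mathcal L-\dim\mathcal L_0)}{\dim\operatorname{End}_E(D)}.$$
Together with (5), this defines $\operatorname{rank}M(\gamma_0)$ in FPR.

### 6.4 Proof of Theorem 1

In both ranges of $p$, we have defined the rank uniformly in $t$ and $\eta$. All tuple lengths depend only on the circuit family. Testing whether the rank is in the accepting set of $t$ gives $\mathrm{Val}(t,\eta)$. One inflationary fixed point, which also records the completed levels, now defines all of $\mathrm{Val}$.

For $u\in[n]^q$, let $t(u)$ be the type of $o(u)$. A tuple $a\in A^q$ belongs to the query if and only if there are $u\in[n]^q$ and $\eta\in A^k$ such that $\mathrm{Val}(t(u),\eta)$ holds and $(u,s_{t(u)})$ has the same equality type as $(a,\eta)$. Indeed, the last condition says exactly that some bijection sends $u$ to $a$ and $s_{t(u)}$ to $\eta$.

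This is an FPR definition for all sufficiently large structures. The finitely many remaining isomorphism types are handled by a first-order formula. ∎

## 7. A basis for which transparency matters

We prove Theorem 2 in the framework of [9]. There, a gate reads a many-sorted structure, with one input position per possible tuple, and computes an isomorphism-invariant function of it.

We use the following results of [9, §§3–5]. A P-uniform transparent symmetric family, over a basis containing AND, OR and NOT, can be replaced by an equivalent P-uniform symmetric family such that:

- distinct input positions of a gate are fed by distinct gates;
- each $\sigma\in S_n$ extends to a unique automorphism, computable in polynomial time;
- all gates have supports of size at most a constant $k$.

In such a circuit, $\sigma$ induces a unique bijection from the universe of $g$ to that of $\sigma g$ that respects the wiring. By uniqueness, these bijections compose as a group action.

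### Locks

A *lock* on a set $X$ consists of a set $X'$, a permutation $s$ of $X'$ whose cycles all have length $4$, and a map $h:X'\to X$. We require that
$$h(s^2y)=h(y)\ne h(sy)\qquad\text{for all }y\in X',$$
and that every two-element subset of $X$ is the image under $h$ of exactly one cycle. This is a standard kind of non-split finite cover. Being a lock is a first-order property of the graphs of $s$ and $h$.

Locks have two relevant properties.

**(i)** Every permutation of $X$ extends to an automorphism of the lock. The extension can be chosen separately on each cycle.

**(ii)** An automorphism $\lambda$ with $\lambda^2=1$ fixes $X$ pointwise. Otherwise it swaps some $a,b\in X$. It then rotates the cycle over $\{a,b\}$ by an odd amount, and so has order divisible by $4$.

### The basis and the query

Let $\mathcal P$ be a polynomial-time property of structures that is not definable in FPR [15, 7]. Add a unary predicate $U$ to its vocabulary. Let $\mathcal P'$ say that $U$ is nonempty and that the structure induced on $U$ has $\mathcal P$.

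A *locked gate* reads a structure on a sort $X$, in the vocabulary of $\mathcal P'$, together with a second sort $X'$ and binary relations for $s$ and $h$. It outputs $1$ if these relations form a lock and the structure on $X$ has $\mathcal P'$. This function is isomorphism-invariant and computable in polynomial time. Let $\mathbb B$ be the rank basis together with the locked gates.

For $n\ge2$, one locked gate computes $\mathcal P'$: take $X=[n]$, feed in the input structure, and hard-wire a lock using constants. By (i), this circuit is symmetric. The case $n=1$ needs only Boolean gates.

### The lower bound

Suppose that a P-uniform transparent symmetric $\mathbb B$-family defines $\mathcal P'$. Put it in the normal form above, and let $n$ be large. Call an input *padded* if at least $k+2$ of its elements occur in no tuple of any relation.

Call a locked gate $g$ *stationary* if there is a set $S$ with $|S|\le k$ such that $\operatorname{Alt}([n]\setminus S)$ fixes $g$ and every point of its first sort $X_g$. This property is decidable in polynomial time and invariant under $S_n$.

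*Non-stationary gates.* Let $g$ be a non-stationary locked gate, with a support $S$ of size at most $k$. The kernel of the action of $\operatorname{Sym}([n]\setminus S)$ on $X_g$ is a normal subgroup that does not contain the alternating group. It is therefore trivial.

A padded input is fixed by some transposition outside $S$. This transposition induces an involutory automorphism of the structure fed to $g$, and it moves a point of $X_g$. By (ii), that structure does not carry a lock. So $g$ outputs $0$ on every padded input. Replace all such gates by $0$.

*Stationary gates.* The group $S_n$ acts on pairs $(g,<)$, where $g$ is stationary and $<$ is a linear order on $X_g$. Each orbit has size at most $2n^k$. Choose one order for each stationary gate, and compute the union of the orbits of these pairs.

For each resulting pair $(g,<)$, add a copy of a P-uniform Boolean circuit for $\mathcal P'$ that reads the structure on $X_g$ in the order $<$. For each $g$, also add the usual symmetric circuit for the first-order lock condition. Replace $g$ by the conjunction of its lock test and all its copies. This preserves the value of $g$. Permutations in $S_n$ permute the copies, so symmetry is preserved too.

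We obtain a P-uniform family of symmetric rank circuits that agrees with $\mathcal P'$ on all large padded inputs. In the circuit of order $n+k+2$, set $U(i)$ to $1$ for $i\le n$, and set every atom mentioning an element greater than $n$ to $0$. The resulting circuits are P-uniform, are $S_n$-symmetric, and define $\mathcal P$ for all large $n$. By Theorem 1, $\mathcal P$ is definable in FPR, a contradiction. ∎
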